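\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cmc}{\mathrm{cmc}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{The thermodynamic path metric for complex H\'enon maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bianchi and He that the complex multiplier covariance form defines a distance on each hyperbolic component of complex H\'enon maps. A compactness argument shows that, locally, the length of a path controls the displacement of the unstable derivative cocycle in the Banach space of H\"older functions modulo coboundaries. The multiplier rigidity of Cantat and Dujardin, which is also used in the original proof, then separates points. We need neither the analyticity of the form nor a stratification of its degeneracy locus.
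\end{abstract}

\maketitle

\section{Introduction}

The Weil--Petersson metric can be recovered from the asymptotic variance of H\"older functions over a hyperbolic dynamical system. McMullen \cite{McM08} used this description to carry the metric over to Blaschke products. Similar metrics were later built by He and Nie \cite{HN23} on hyperbolic components of rational maps, and by Bianchi and He \cite{BH24,BH25} on parabolic and Misiurewicz families of polynomials. The forms obtained in this way are a priori only semi-definite, so one has to prove that the associated path pseudo-distances separate points.

This paper concerns the two-dimensional version of the problem. Let $\Omega$ be a hyperbolic component either of the space $\mathcal H^1_d$ of H\'enon maps of degree $d$, or of the space $\mathcal H^k_{\mathbf d,\mathbf a}$ of compositions with multidegree $\mathbf d$ and multi-Jacobian $\mathbf a$. In \cite{BH26}, Bianchi and He attach to the unstable derivative cocycle a positive semi-definite Hermitian form $\langle\cdot,\cdot\rangle_{\cmc}$ on $\Omega$, the \emph{complex multiplier covariance form}; see Definition \ref{d:cmc}. Set
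$$
L_{\cmc}(\gamma):=\int_0^1\langle\dot\gamma(t),\dot\gamma(t)\rangle_{\cmc,\gamma(t)}^{1/2}\,dt
\qquad\text{and}\qquad
d_{\cmc}(\lambda_0,\lambda_1):=\inf_\gamma L_{\cmc}(\gamma),
$$
where $\gamma\colon[0,1]\to\Omega$ ranges over the piecewise $C^1$-paths from $\lambda_0$ to $\lambda_1$. The first assertion below is \cite[Theorem 1.1]{BH26}. The second is a by-product of our proof.

\begin{thm}\label{t:main}
For every hyperbolic component $\Omega$ of $\mathcal H^1_d$ or of $\mathcal H^k_{\mathbf d,\mathbf a}$, the function $d_{\cmc}$ is a distance on $\Omega$. It induces the usual topology of $\Omega$.
\end{thm}

Once the form is defined, the argument of \cite{BH26} has three steps. The form is shown to be real-analytic. Paths of zero length are shown to be constant, by the rigidity theorem of Cantat and Dujardin \cite{CD26}. An induction over analytic submanifolds covering the degeneracy locus, modelled on \cite{BH24}, is then used to pass from single paths to the infimum.

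We keep the rigidity theorem as an input and replace the three steps by one inequality, which bounds the lengths of all paths at once. This also closes a gap: the general lemma behind the third step, \cite[Lemma 5.1]{BH26}, does not hold as stated (Remark \ref{r:example}).

\subsection{Strategy of the proof}
Near a given parameter, the logarithm of the unstable derivative defines a holomorphic map $Z$ with values in the Banach space $(X,\|\cdot\|)$ of H\"older functions modulo coboundaries. The length of a tangent vector $v$ at $\lambda$ is $q_\lambda(\partial_vZ(\lambda))$, where $q_\lambda$ is a norm on $X$ which varies continuously with $\lambda$. This is the usual picture for pressure metrics; see \cite{McM08,GKLM18}. The difficulty is that $q_\lambda$ is weaker than $\|\cdot\|$.

Our main observation is that the \emph{directions} of the vectors $\partial_vZ(\lambda)$ stay, locally in $\lambda$, in a compact subset of the unit sphere of $X$. On such a set $q_\lambda$ is bounded below, so
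$$
q_\lambda(\partial_vZ(\lambda))\ge c\,\|\partial_vZ(\lambda)\|.
$$
By integration, the length of a path is at least $c$ times the displacement of $Z$. The fibers of $Z$ are finite by \cite{CD26}, and the theorem follows.

The compactness of directions holds for every holomorphic map from a finite-dimensional domain to a Banach space (Lemma \ref{l:directions}). We prove it by considering the ideal generated by the scalar components of the map. The use of such an ideal to get uniform estimates in an analytic family goes back to Bautin and was developed by Fran\c{c}oise and Yomdin \cite{FY97,Yom14}. The lemma is a variation on that idea.

\subsection{Organization of the paper}
Sections \ref{s:prelim} and \ref{s:form} recall the construction of the form and contain nothing new. We include the short verifications, so that no lemma of \cite{BH26} is needed. The inequality above is proved in Section \ref{s:compact}, and Theorem \ref{t:main} is deduced in Section \ref{s:proof}.

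\section{Hyperbolic components and unstable cocycles}\label{s:prelim}

In this section we describe the setting and state the rigidity theorem.

\subsection{Parameter spaces and multiplier rigidity}
The space $\mathcal H^k_{\mathbf d,\mathbf a}$ consists of the compositions of $k$ maps $(x,y)\mapsto(a_iy+p_i(x),x)$, where the numbers $a_i\in\C^*$ are fixed and $p_i$ is a monic centered polynomial of fixed degree $d_i\ge2$. In $\mathcal H^1_d$ there is a single factor, of degree $d$, and $a_1$ is free. We write $(f_\lambda)_{\lambda\in\Lambda}$ for either family. The coefficients identify $\Lambda$ with an open subset of some $\C^m$. We regard tangent vectors, and in particular velocities of paths, as elements of $\C^m=T^{1,0}_\lambda\Lambda$.

The \emph{unstable multiplier} of a saddle point $p$ of exact period $n$ is the eigenvalue of $Df_\lambda^n(p)$ of modulus larger than $1$. The collection of these numbers, sorted by period, is the \emph{unstable multiplier spectrum} of $f_\lambda$.

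\begin{thm}[{Cantat--Dujardin \cite[Section 1.3]{CD26}}]\label{t:CD}
Given $\lambda_0\in\Lambda$, there are only finitely many $\lambda\in\Lambda$ such that $f_\lambda$ and $f_{\lambda_0}$ have the same unstable multiplier spectrum.
\end{thm}

For compositions the result is stated there in terms of conjugacy classes. Each class meets $\Lambda$ in a finite set; see \cite[Section 1.2]{CD26}.

\subsection{Structural conjugacies and coding}
Let $J^*_\lambda$ be the closure of the set of saddle points of $f_\lambda$. A \emph{hyperbolic component} $\Omega$ is a connected component of the open set of parameters for which $J^*_\lambda$ is a hyperbolic set. We denote the unstable and stable line bundles by $E^u_\lambda$ and $E^s_\lambda$.

Fix $\lambda_0\in\Omega$, and let $U\subset\Omega$ be a small open ball centered at $\lambda_0$. We use the following standard facts; see \cite{BS91,BD17,Duj20} for H\'enon maps and \cite{Bow75,KH95} for the general theory.
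\begin{itemize}
\item The set $J^*_{\lambda_0}$ is locally maximal and topologically mixing, and the bundles $E^u_{\lambda_0}$, $E^s_{\lambda_0}$ are H\"older continuous.
\item There are homeomorphisms $h_\lambda\colon J^*_{\lambda_0}\to J^*_\lambda$, depending continuously on $\lambda\in U$ in the uniform topology, with $h_{\lambda_0}=\mathrm{id}$ and $h_\lambda\circ f_{\lambda_0}=f_\lambda\circ h_\lambda$.
\item A Markov partition gives a mixing two-sided subshift of finite type $(\Sigma,\sigma)$ of positive entropy, and a finite-to-one H\"older surjection $\pi_0\colon\Sigma\to J^*_{\lambda_0}$ with $\pi_0\circ\sigma=f_{\lambda_0}\circ\pi_0$.
\end{itemize}
We put $\pi_\lambda:=h_\lambda\circ\pi_0$ and $S_ng:=\sum_{j=0}^{n-1}g\circ\sigma^j$. The metric on $\Sigma$ is $2^{-\min\{|j|\,:\,x_j\ne y_j\}}$, and $|\cdot|_\alpha$ denotes the $\alpha$-H\"older seminorm.

\subsection{The complex derivative cocycle}
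The definition of the form rests on the next statement; compare \cite[Proposition 2.4]{BH26}. The proof is the classical one by the implicit function theorem.

\begin{prop}\label{p:cocycle}
If $\alpha>0$ and $U$ are small enough, there are holomorphic maps $\lambda\mapsto e_\lambda\in C^\alpha(\Sigma,\C^2)$ and $\lambda\mapsto\zeta_\lambda\in C^\alpha(\Sigma,\C)$ on $U$ such that $e_\lambda(x)$ spans $E^u_\lambda(\pi_\lambda x)$ and
\begin{equation}\label{e:cocycle}
Df_\lambda(\pi_\lambda x)\,e_\lambda(x)=\exp(\zeta_\lambda(x))\,e_\lambda(\sigma x)
\qquad\text{for all }x\in\Sigma.
\end{equation}
Moreover, there is $n\ge1$ with $S_n\operatorname{Re}\zeta_\lambda\ge\log2$ for all $\lambda\in U$.
\end{prop}

\begin{proof}
Working on small cylinders, choose non-vanishing H\"older sections $e^u,e^s$ of $\pi_0^*E^u_{\lambda_0}$, $\pi_0^*E^s_{\lambda_0}$. Write $Df_{\lambda_0}(\pi_0)\,e^{u/s}=A^{u/s}\,e^{u/s}\circ\sigma$, and choose in the same way a H\"older logarithm of $A^u$. Consider the equations
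$$
f_\lambda\circ\pi-\pi\circ\sigma=0,
\qquad
Df_\lambda(\pi)(e^u+te^s)-\exp(\zeta)\,(e^u+te^s)\circ\sigma=0
$$
in the unknown $(\pi,t,\zeta)\in C^\alpha(\Sigma,\C^2\times\C\times\C)$. They are holomorphic, as $C^\alpha(\Sigma,\C)$ is a Banach algebra, and $(\pi_0,0,\log A^u)$ solves them for $\lambda=\lambda_0$. In the frame $(e^u,e^s)$, the linearization at this solution is triangular, with diagonal entries sending $w$ to
$$
A^uw-w\circ\sigma,\qquad A^sw-w\circ\sigma,\qquad A^sw-A^u\,w\circ\sigma,\qquad -A^uw.
$$
The last entry is invertible. Up to invertible factors, the others have the form $\mathrm{id}-T$, where $Tw$ is respectively $(w\circ\sigma)/A^u$, $(A^sw)\circ\sigma^{-1}$ and $(A^sw/A^u)\circ\sigma^{-1}$. By hyperbolicity there is $n$ such that, in all three cases, $T^nw=b\cdot w\circ\sigma^{\pm n}$ with $b$ H\"older and $\|b\|_\infty\le1/4$. For small $\alpha\le1/n$ we get
$$
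\|T^nw\|_\infty\le\tfrac14\|w\|_\infty,
\qquad
|T^nw|_\alpha\le\tfrac12|w|_\alpha+|b|_\alpha\|w\|_\infty .
$$
Thus $T^n$ contracts the norm $\|\cdot\|_\infty+\varepsilon|\cdot|_\alpha$ for small $\varepsilon>0$, and $\mathrm{id}-T$ is invertible on $C^\alpha$, as well as on $C^0$.

The implicit function theorem gives a solution $(\pi,t,\zeta)$ which is holomorphic in $\lambda$. Its uniqueness part, applied in $C^0$ to the first equation, gives $\pi=\pi_\lambda$. Set $e_\lambda:=e^u+te^s$ and $\zeta_\lambda:=\zeta$. Since $S_n\operatorname{Re}\zeta_{\lambda_0}\ge\log4$, the last assertion holds for small $U$. The non-zero vector $e_\lambda(x)$ is therefore contracted by backward iteration, so it spans $E^u_\lambda(\pi_\lambda x)$.
\end{proof}

\section{The complex multiplier covariance form}\label{s:form}

In this section we recall the definition of the form and rewrite it in terms of a continuous family of norms on a fixed Banach space.

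\subsection{Pressure and definition of the form}
Let $P$ be the topological pressure of $\sigma$, and let $\nu$ be the equilibrium state of a potential $\psi\in C^\alpha(\Sigma,\R)$. For $g,h\in C^\alpha(\Sigma,\C)$, write $\nu(g):=\int g\,d\nu$ and
\begin{align*}
\Cov_\nu(g,h)&:=\lim_{n\to\infty}\frac1n\int S_n(g-\nu(g))\,\overline{S_n(h-\nu(h))}\,d\nu,\\
\Cov^\sharp_\nu(g,h)&:=\nu(g)\overline{\nu(h)}+\Cov_\nu(g,h).
\end{align*}
A \emph{coboundary} is a function $u-u\circ\sigma$ with $u$ continuous. We need two classical facts, for which we refer to \cite[Chapter 4]{PP90}; the passage from one-sided to two-sided shifts is in \cite[Chapter 1]{PP90}.
\begin{enumerate}
\item[(P1)] The function $P$ is of class $C^2$ on $C^\alpha(\Sigma,\R)$. For real $g$, we have $DP(\psi)g=\nu(g)$ and $D^2P(\psi)(g,g)=\Cov_\nu(g,g)$.
\item[(P2)] For real $g$, we have $\Cov_\nu(g,g)=0$ if and only if $g-\nu(g)$ is a coboundary.
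\end{enumerate}

Put $\phi_\lambda:=\operatorname{Re}\zeta_\lambda$. The function $t\mapsto P(-t\phi_\lambda)$ is positive at $0$. By (P1), its derivative is at most $-(\log2)/n$, with $n$ as in Proposition \ref{p:cocycle}. Hence it has a unique zero $\delta(\lambda)>0$, which is continuous in $\lambda$. Let $\nu_\lambda$ be the equilibrium state of $\psi_\lambda:=-\delta(\lambda)\phi_\lambda$.

\begin{defn}[Bianchi--He]\label{d:cmc}
For $\lambda\in U$ and $v,w\in\C^m$, set
$$
\langle v,w\rangle_{\cmc,\lambda}:=\Cov^\sharp_{\nu_\lambda}(\partial_v\zeta_\lambda,\partial_w\zeta_\lambda).
$$
\end{defn}

\begin{rmk}
These local definitions agree on overlaps. Indeed, another frame or another logarithm changes $\phi_\lambda$ and $\partial_v\zeta_\lambda$ by coboundaries, which affects neither $\nu_\lambda$ nor the covariance. To compute the form at $\lambda_1$, we may thus rescale the frame so that the Hermitian product of $e_\lambda$ with $e_{\lambda_1}$ equals $1$ for all $\lambda$ near $\lambda_1$. Then $\psi_{\lambda_1}$ and $\partial_v\zeta_{\lambda_1}$ are lifts of H\"older functions on $J^*_{\lambda_1}$ that do not depend on the coding, and $\nu_{\lambda_1}$ projects to the equilibrium state of the first of them \cite[Chapter 4]{Bow75}.
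\end{rmk}

\subsection{A continuous family of norms}
Let $\mathcal B$ be the subspace of coboundaries in $C^\alpha(\Sigma,\C)$, and consider the seminorms $q_\lambda(g):=\Cov^\sharp_{\nu_\lambda}(g,g)^{1/2}$.

\begin{lem}\label{l:norms}
The subspace $\mathcal B$ is closed. Each $q_\lambda$ descends to a norm on the Banach space $X:=C^\alpha(\Sigma,\C)/\mathcal B$, and $(\lambda,g)\mapsto q_\lambda(g)$ is continuous on $U\times X$.
\end{lem}

\begin{proof}
If $g_1,g_2$ are the real and imaginary parts of $g$, then (P1) gives
$$
q_\lambda(g)^2=\sum_{j=1,2}\Bigl(\bigl(DP(\psi_\lambda)g_j\bigr)^2+D^2P(\psi_\lambda)(g_j,g_j)\Bigr).
$$
This is continuous on $U\times C^\alpha(\Sigma,\C)$. By (P2) it vanishes exactly when $g\in\mathcal B$. So $\mathcal B$ is closed and $q_\lambda$ is a norm on $X$. Continuity passes to $U\times X$ because the quotient map is open.
\end{proof}

We denote by $\|\cdot\|$ the quotient of the H\"older norm on $X$, and by $Z(\lambda)\in X$ the class of $\zeta_\lambda$. The map $Z\colon U\to X$ is holomorphic, and
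\begin{equation}\label{e:pullback}
\langle v,v\rangle_{\cmc,\lambda}^{1/2}=q_\lambda\bigl(\partial_vZ(\lambda)\bigr).
\end{equation}

\section{Compactness of directions and a lower bound for the form}\label{s:compact}

In this section we show that the weak norm in \eqref{e:pullback} can be replaced by $\|\cdot\|$, up to a constant.

\subsection{Directions of a holomorphic map}
Let $\mathcal O$ be the ring of germs of holomorphic functions at $0\in\C^N$, and let $\mathfrak m$ be the ideal of germs vanishing at $0$. The ring $\mathcal O$ is Noetherian \cite[Chapter II]{GR65}. By the Artin--Rees lemma \cite[Corollary 10.10]{AM69}, for every ideal $I\subset\mathcal O$ there is therefore an integer $s\ge0$ such that
\begin{equation}\label{e:AR}
I\cap\mathfrak m^{s+1}\subset\mathfrak mI.
\end{equation}

\begin{lem}\label{l:directions}
Let $F$ be a holomorphic map from an open set $W\subset\C^N$ to a complex Banach space $X$. Let $(z_n)$ be a sequence converging in $W$, with $F(z_n)\ne0$ for all $n$. Then the unit vectors $u_n:=F(z_n)/\|F(z_n)\|$ have a subsequence converging in norm.
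\end{lem}

\begin{proof}
We may assume that $z_n\to0$ and, unless there is a constant subsequence, that $z_n\ne0$. Let $I\subset\mathcal O$ be the ideal generated by the germs $\ell\circ F$, for $\ell\in X^*$. Every element of $I$ is $O(\|F(z)\|)$ as $z\to0$, so every element of $\mathfrak mI$ is $O(|z|\,\|F(z)\|)$.

Take $s$ as in \eqref{e:AR}, and let $V\subset X$ be the finite-dimensional space spanned by the Taylor coefficients of $F$ at $0$ of order at most $s$. Let $V^\perp\subset X^*$ be its annihilator. If $\ell\in V^\perp$, then $\ell\circ F$ belongs to $I\cap\mathfrak m^{s+1}$, hence to $\mathfrak mI$. It follows that
$$
\sup_n\frac{|\ell(u_n)|}{|z_n|}<\infty\qquad\text{for every }\ell\in V^\perp.
$$
By the Banach--Steinhaus theorem, this supremum is bounded by a constant $C$ on the unit ball of $V^\perp$. The Hahn--Banach theorem then gives
$$
\dist(u_n,V)=\sup\bigl\{|\ell(u_n)|:\ell\in V^\perp,\ \|\ell\|\le1\bigr\}\le C|z_n|\longrightarrow0.
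$$
So $(u_n)$ is asymptotic to a bounded sequence in $V$, which has a convergent subsequence.
\end{proof}

\subsection{The lower bound}
We now apply the lemma to the differential of $Z$.

\begin{prop}\label{p:lower}
For every compact set $K\subset U$ there is $c>0$ such that
$$
\langle v,v\rangle_{\cmc,\lambda}^{1/2}\ge c\,\|\partial_vZ(\lambda)\|
\qquad\text{for all }\lambda\in K\text{ and }v\in\C^m.
$$
\end{prop}

\begin{proof}
The map $F(\lambda,v):=\partial_vZ(\lambda)$ is holomorphic on $U\times\C^m$. Suppose that no $c$ works. By \eqref{e:pullback} and homogeneity in $v$, there are points $z_n=(\lambda_n,v_n)$, with $\lambda_n\in K$, $|v_n|=1$ and $F(z_n)\ne0$, such that the unit vectors $u_n:=F(z_n)/\|F(z_n)\|$ satisfy $q_{\lambda_n}(u_n)\to0$. After extraction, $z_n$ converges to some $(\lambda,v)\in K\times\C^m$ and, by Lemma \ref{l:directions}, $u_n$ converges to a unit vector $u\in X$. The continuity in Lemma \ref{l:norms} gives $q_\lambda(u)=0$. This is impossible, since $q_\lambda$ is a norm on $X$.
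\end{proof}

\section{Separation of points and proof of Theorem \ref{t:main}}\label{s:proof}

It remains to integrate Proposition \ref{p:lower} along paths. We first restate Theorem \ref{t:CD} in terms of $Z$.

\begin{lem}\label{l:fiber}
The set $\{\lambda\in U:Z(\lambda)=Z(\lambda_0)\}$ is finite.
\end{lem}

\begin{proof}
The saddle points of $f_\lambda$ are exactly its periodic points in $J^*_\lambda$. Hence $h_\lambda$ is a period-preserving bijection between the saddle points of $f_{\lambda_0}$ and those of $f_\lambda$. Let $p$ be a saddle point of $f_{\lambda_0}$ of exact period $n$, and let $\mu(\lambda)$ be the unstable multiplier of $h_\lambda(p)$. The finite set $\pi_0^{-1}(p)$ is permuted by $\sigma^n$, so it contains a point $x$ with $\sigma^{nr}x=x$ for some $r\ge1$. By \eqref{e:cocycle} we have $\mu(\lambda)^r=\exp S_{nr}\zeta_\lambda(x)$. As $\mu$ is continuous and $U$ is connected, we deduce that
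$$
\mu(\lambda)=\mu(\lambda_0)\exp\Bigl(\frac1rS_{nr}(\zeta_\lambda-\zeta_{\lambda_0})(x)\Bigr).
$$
If $Z(\lambda)=Z(\lambda_0)$, then $\zeta_\lambda-\zeta_{\lambda_0}$ is a coboundary and this Birkhoff sum vanishes. So $f_\lambda$ and $f_{\lambda_0}$ have the same unstable multiplier spectrum, and Theorem \ref{t:CD} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\Omega$ is connected and the form is continuous, $d_{\cmc}$ is a finite pseudo-distance. Fix $\lambda_0\in\Omega$, and take $U$ and $Z$ as above. By Lemma \ref{l:fiber}, for every sufficiently small closed ball $K\subset U$ centered at $\lambda_0$ we have
$$
\varepsilon:=\min_{\lambda\in\partial K}\|Z(\lambda)-Z(\lambda_0)\|>0.
$$
Let $c$ be the constant given by Proposition \ref{p:lower} for $K$. Let $\gamma$ be a piecewise $C^1$-path in $\Omega$ from $\lambda_0$ to a point $\lambda_1\notin K$, and let $\tau$ be the first time at which it meets $\partial K$. Then
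$$
L_{\cmc}(\gamma)\ge c\int_0^\tau\Bigl\|\frac{d}{dt}Z(\gamma(t))\Bigr\|\,dt
\ge c\,\|Z(\gamma(\tau))-Z(\lambda_0)\|\ge c\,\varepsilon.
$$
Thus $d_{\cmc}(\lambda_0,\lambda_1)\ge c\,\varepsilon$ for all $\lambda_1\in\Omega\setminus K$. As $K$ can be taken arbitrarily small, $d_{\cmc}$ separates $\lambda_0$ from every other point. Hence it is a distance.

The same bound shows that every neighborhood of $\lambda_0$ contains a $d_{\cmc}$-ball centered at $\lambda_0$. Conversely, the form is bounded on $K$, so segments give $d_{\cmc}(\lambda_0,\lambda)=O(|\lambda-\lambda_0|)$ for $\lambda\in K$. The two topologies therefore agree.
\end{proof}

\begin{rmk}\label{r:example}
Lemma 5.1 of \cite{BH26} asserts that the path pseudo-distance of a real-analytic positive semi-definite form separates points locally, provided every non-constant piecewise $C^1$-path has positive length. The following form on $\R^3$, built from the Heisenberg contact form, shows that these hypotheses are not enough:
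$$
Q=(dz-x\,dy+y\,dx)^2+(x^2+y^2)^2(dx^2+dy^2).
$$
Along a path of zero length, the second term forces $x$ and $y$ to be constant, and the first then forces $z$ to be constant. Now fix $h>0$. Join $(0,0,0)$ to $(0,0,h)$ by a horizontal segment to $(r,0,0)$, the helix $(r\cos\theta,r\sin\theta,r^2\theta)$ with $0\le\theta\le h/r^2$, and a horizontal segment back to the $z$-axis. The first term of $Q$ vanishes along this path, whose length is $hr+2r^3/3$. Letting $r\to0$, we see that the two points are at pseudo-distance zero, within any neighborhood of the segment joining them. For the complex multiplier covariance form, such shortcuts are excluded by Proposition \ref{p:lower}.
\end{rmk}

\begin{thebibliography}{GKLM18}

\bibitem[AM69]{AM69}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[BS91]{BS91}
E.~Bedford and J.~Smillie, \emph{Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. \textbf{103} (1991), 69--99.

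\bibitem[BD17]{BD17}
P.~Berger and R.~Dujardin, \emph{On stability and hyperbolicity for polynomial automorphisms of $\C^2$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 449--477.

\bibitem[BH24]{BH24}
F.~Bianchi and Y.~M. He, \emph{Pressure path metrics on parabolic families of polynomials}, arXiv:2409.10462.

\bibitem[BH25]{BH25}
F.~Bianchi and Y.~M. He, \emph{Analyticity of the Hausdorff dimension and metric structures on Misiurewicz families of polynomials}, arXiv:2508.12493.

\bibitem[BH26]{BH26}
F.~Bianchi and Y.~M. He, \emph{A thermodynamic path metric for complex H\'enon maps}, arXiv:2606.29363, version of June 2026.

\bibitem[Bow75]{Bow75}
R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[CD26]{CD26}
S.~Cantat and R.~Dujardin, \emph{Multiplier rigidity for complex H\'enon maps}, arXiv:2603.09445.

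\bibitem[Duj20]{Duj20}
R.~Dujardin, \emph{Saddle hyperbolicity implies hyperbolicity for polynomial automorphisms of $\C^2$}, Math. Res. Lett. \textbf{27} (2020), 693--709.

\bibitem[FY97]{FY97}
J.-P. Fran\c{c}oise and Y.~Yomdin, \emph{Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. \textbf{146} (1997), 185--205.

\bibitem[GKLM18]{GKLM18}
P.~Giulietti, B.~R. Kloeckner, A.~O. Lopes, and D.~Marcon, \emph{The calculus of thermodynamical formalism}, J. Eur. Math. Soc. \textbf{20} (2018), 2357--2412.

\bibitem[GR65]{GR65}
R.~C. Gunning and H.~Rossi, \emph{Analytic functions of several complex variables}, Prentice-Hall, 1965.

\bibitem[HN23]{HN23}
Y.~M. He and H.~Nie, \emph{A Riemannian metric on hyperbolic components}, Math. Res. Lett. \textbf{30} (2023); arXiv:2003.00548.

\bibitem[KH95]{KH95}
A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

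\bibitem[McM08]{McM08}
C.~T. McMullen, \emph{Thermodynamics, dimension and the Weil--Petersson metric}, Invent. Math. \textbf{173} (2008), 365--425.

\bibitem[PP90]{PP90}
W.~Parry and M.~Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem[Yom14]{Yom14}
Y.~Yomdin, \emph{Bautin ideals and Taylor domination}, Publ. Mat., extra volume (2014), 529--541.

\end{thebibliography}

\end{document}
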